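\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{On nonseparable locally AH algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

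\maketitle

\begin{abstract}
We construct a unital simple \CA\ of density character $\aleph_1$ which is locally AH with no dimension growth and has tracial rank zero, but which is not an inductive limit of type I \CA s. More generally, for a unital classifiable \CA\ $B$, we show that $B$ is AF if and only if every \CA\ of density character $\aleph_1$ which is locally $B$ is an inductive limit of type I \CA s. Our examples have no infinite dimensional regular type I subalgebras, and hence no Cartan subalgebras. No set theoretic hypothesis beyond ZFC is used.
\end{abstract}

\section{Introduction}

The Elliott program began with \CA s which are given as inductive limits. A \CA\ met in practice, however, is often only known to be approximated locally by building blocks. For finite dimensional blocks this makes no difference in the separable case, by a theorem of Bratteli (\cite{Br}). For homogeneous blocks it does, as Dadarlat and Eilers showed with a non-simple example (\cite{DE}).

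Lin proved in \cite{Ln2} that the difference disappears again for unital separable simple \CA s with no dimension growth. Such an algebra, if locally AH, is one of the AH-algebras classified in \cite{EGL}. He obtained the same conclusion for unital separable simple amenable \CA s of finite tracial rank which satisfy the UCT.

These theorems now belong to a general theory. Call a unital \CA\ \emph{classifiable} if it is separable, simple, amenable and $\mathcal Z$-stable and satisfies the UCT. Such algebras are determined by the Elliott invariant, and the finite ones are inductive limits of subhomogeneous algebras (see \cite{GLN}, \cite{EGLN}, \cite{TWW} and \cite{CGSTW}; see \cite{EHSSTW} for the conditions equivalent to $\mathcal Z$-stability). They all have Cartan subalgebras, and even $C^*$-diagonals (\cite{Li}, \cite{ES}).

Two of Lin's hypotheses remain to be understood. One is the UCT. By \cite{D}, to remove it would be to solve the UCT problem (see \cite{STW}), and we do not do that here. The other is separability, which is the subject of this paper.

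The role of separability is tied to a basic difference between the theorems of Bratteli and Lin. In an AF-algebra, a given finite dimensional subalgebra can always be enlarged so as to approximate a new element. In Lin's theorem the inductive limit decomposition is imported from a model through an isomorphism, and one learns nothing about enlarging a given block. This leads to two questions.
\begin{enumerate}
\item Can the blocks of a simple AH-algebra be enlarged to blocks of a simple AH-algebra which contains it?
\item Does local approximation still give an inductive limit when there are uncountably many elements to approximate?
\end{enumerate}
For AF-algebras, Farah and Katsura (\cite{FK}) showed that the answer to the second question is yes in density character $\aleph_1$ and no in density character $\aleph_2$. So $\aleph_1$ is the cardinal at which to test other building blocks. We answer both questions in the negative.

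\begin{thm}\label{MT1}
There is a unital simple amenable \CA\ $A$ of density character $\aleph_1$, with tracial rank zero and a unique tracial state, which is locally AH with no dimension growth but is not an inductive limit of type I \CA s. In particular, $A$ is neither an AH-algebra nor an ASH-algebra.
\end{thm}

In fact the AF-algebras are the only classifiable \CA s for which this does not happen.

\begin{thm}\label{MT2}
Let $B$ be a unital classifiable \CA. There is a unital simple amenable \CA\ $A$ of density character $\aleph_1$, with the same Elliott invariant as $B$, such that
\begin{enumerate}
\item[{\rm (1)}] every separable subset of $A$ is contained in a unital \SCA\ isomorphic to $B$;
\item[{\rm (2)}] $A$ is not an inductive limit of type I \CA s, unless $B$ is AF;
\item[{\rm (3)}] every regular type I \SCA\ of $A$ is finite dimensional.
\end{enumerate}
Consequently, $B$ is AF if and only if every \CA\ of density character $\aleph_1$ which is locally $B$ is an inductive limit of type I \CA s.
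\end{thm}

Both theorems come from a result on separable \CA s, which answers the first question. For a \SCA\ $C\subset A$, put
$$
N_A(C)=\{y\in A: y^*Cy\subset C\}.
$$
Note that $C\subset N_A(C)$.

\begin{thm}\label{MT3}
Let $B$ be a unital classifiable \CA. There are a unital monomorphism $\phi: B\to B$ which induces the identity on the Elliott invariant, and a self-adjoint element $x\in B$ with spectrum $[-1,1]$, with the following property.

Let $A$ be any \CA\ which contains $B$ as a unital \SCA, and let $C\subset A$ be a type I \SCA. If $C\cap \phi(B)$ contains a self-adjoint element with uncountable spectrum, then
$$
\dist(x,\, \spn N_A(C))=1.
$$
\end{thm}

Thus a single element $x$ prevents every copy of $C([0,1])$ in $\phi(B)$ from being enlarged. This remains so if one passes to a larger algebra or allows arbitrary type I blocks.

Part (3) of Theorem \ref{MT2} has close predecessors. Popa (\cite{Po}) used orthogonal pairs of subalgebras, of which Hadamard matrices give the basic example, to produce nonseparable II$_1$ factors without Cartan subalgebras. Suzuki (\cite{Su}) developed this method to obtain, in ZFC, amenable factors with no infinite dimensional regular abelian subalgebras, as well as tensorially prime simple AF-algebras; see also \cite{FHKT}.

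We also use Hadamard matrices, but we cannot work in a tracial representation of $A$. An element with spectrum $[0,1]$ may have a purely atomic distribution in every trace, and $B$ may have no trace at all. We use the excision of pure states (\cite{AAP}) instead. Building an algebra in $\omega_1$ steps, with one obstruction added at each step, is a familiar method (see \cite{AW}). Since the element $x$ above works against all subalgebras at once, no guessing principle is needed.

The paper is arranged as follows. Section 2 fixes notation and states the results that we quote. In Section 3 we define Hadamard pairs and prove the basic estimate for them. In Section 4 we show that they obstruct approximation by type I subalgebras and their normalizers. Section 5 contains the existence theorem for Hadamard pairs, where the main point is to keep the algebra amenable. The three theorems above are proved in Section 6.

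\section{Preliminaries}

\begin{NN}\label{conv}
For a unital \CA\ $A$, we write $S(A)$ for the state space, $T(A)$ for the tracial state space and $U(A)$ for the unitary group. The normalized trace on a matrix algebra is $\tr$. We abbreviate ``unital completely positive'' to u.c.p.

Amenable means nuclear. Amenability passes to ideals, quotients, extensions and inductive limits, and it is invariant under Morita equivalence. We refer to \cite{BO} for background on amenability, for Arveson's extension theorem and for multiplicative domains.

If $C$ is of type I, then $C^{**}$ is a von Neumann algebra of type I. A von Neumann algebra has \emph{degree at most $n$} if it is a direct sum of algebras of type I$_j$ with $j\le n$.
\end{NN}

\begin{df}\label{Dlocal}
Let $\mathcal B$ be a class of \CA s. A \CA\ $A$ is \emph{locally $\mathcal B$} if, for every finite subset $\mathcal F\subset A$ and every $\ep>0$, there is a \SCA\ $C\subset A$ in $\mathcal B$ with $\dist(a,C)<\ep$ for all $a\in\mathcal F$. We say ``locally $B$'' if $\mathcal B$ consists of the copies of one algebra $B$.

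Following \cite{Ln2}, $A$ is \emph{locally AH with no dimension growth} if, for some $d$, one can take for $\mathcal B$ the quotients of the algebras $PM_r(C(X))P$. Here $X$ is a finite CW complex of dimension at most $d$ and $P$ is a projection.

Inductive limits are taken over arbitrary directed sets. Quotients of type I algebras are of type I. So $A$ is an inductive limit of type I \CA s if and only if it has an upward directed family of type I \SCA s with dense union.
\end{df}

\begin{df}
A \emph{normalizer} of a \SCA\ $C\subset A$ is an element $y$ such that both $y$ and $y^*$ belong to $N_A(C)$. We say that $C$ is \emph{regular} if its normalizers span a dense subspace of $A$. Cartan subalgebras are regular by definition.
\end{df}

\begin{NN}\label{scat}
A \CA\ is \emph{scattered} if each of its self-adjoint elements has countable spectrum (\cite{Hu}). A separable scattered \CA\ is AF (Lemma 5.1 of \cite{Ln1}). So every scattered \CA\ is locally finite dimensional.

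A non-zero scattered \CA\ $C$ has a minimal projection, that is, a projection $q\ne 0$ with $qCq=\C q$. In any \CA, the closed span of the minimal projections is an ideal, isomorphic to a $c_0$-direct sum of algebras of compact operators. See \cite{GK} for an account of these facts.
\end{NN}

\begin{NN}\label{pure}
Let $B$ be a unital simple \CA\ and let $\rho$ be a pure state of $B$. For $u\in U(B)$, put $\rho_u(b)=\rho(u^*bu)$. We need two facts.

(1) Every pure state of $B$ is a weak* limit of states $\rho_u$. Indeed, the GNS representation of $\rho$ is faithful, so every pure state is a limit of its vector states (3.4.1 of \cite{Dix}). Each of these has the form $\rho_u$ by Kadison's transitivity theorem.

(2) For every finite subset $\mathcal F\subset B$ and every $\ep>0$, there is $c\in B$ with $0\le c\le 1$ and $\rho(c)=1$ such that $\|cbc-\rho(b)c^2\|<\ep$ for all $b\in \mathcal F$ (Proposition 2.2 of \cite{AAP}). Note that $\rho(c^2)=1$ as well.
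\end{NN}

The Elliott invariant $\Ell(A)$ of a unital \CA\ consists of $K_0(A)$, $[1_A]$, $K_1(A)$, $T(A)$ and the pairing of $K_0(A)$ with $T(A)$. We use the following two parts of the classification theory. They are due to many authors, and we quote them from \cite{CGSTW} (Theorem A, and Theorem B with Corollary C). The purely infinite case, in which $T(B)=\emptyset$, goes back to Kirchberg and Phillips.

\begin{thm}\label{class}
{\rm (1)} Unital classifiable \CA s with isomorphic Elliott invariants are isomorphic.

{\rm (2)} Let $E$ be a unital separable amenable \CA\ which satisfies the UCT, and let $B$ be a unital classifiable \CA. Let $\kappa_i: K_i(E)\to K_i(B)$, $i=0,1$, be homomorphisms with $\kappa_0([1_E])=[1_B]$. Let $\gamma: T(B)\to T(E)$ be a continuous affine map whose values are faithful traces, and suppose that
$$
\gamma(\tau)(g)=\tau(\kappa_0(g))\quad\text{for all } g\in K_0(E) \text{ and } \tau\in T(B).
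$$
Then there is a unital monomorphism $j: E\to B$ with $j_{*i}=\kappa_i$, $i=0,1$, and $\tau\circ j=\gamma(\tau)$ for all $\tau\in T(B)$.
\end{thm}

\section{Hadamard pairs}

\begin{NN}\label{cantor}
Let $\Omega=\{0,1\}^{\N}$ and $\Omega_m=\{0,1\}^m$. For $s\in\Omega_m$, let $[s]\subset\Omega$ be the set of sequences which begin with $s$, and let $\hat s\in[s]$ be $s$ followed by zeros. We identify $M_{2^m}$ with $M_2^{\otimes m}$ and write $e_{s,t}$, $s,t\in\Omega_m$, for its matrix units. Put
$$
w_m=\left(\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\right)^{\otimes m}\in M_{2^m}.
$$
This is a self-adjoint unitary, all of whose entries are $\pm 2^{-m/2}$, and $w_m=w_l\otimes w_{m-l}$ for $l<m$.
\end{NN}

\begin{df}\label{DHad}
Let $A$ be a unital \CA, let $h\in A$ be self-adjoint and let $x\in A$ be a contraction. We call $(h,x)$ a \emph{Hadamard pair} if there are a continuous injective map $\lambda:\Omega\to\R$ and u.c.p.\ maps $\Phi_m: A\to M_{2^m}$, $m\ge1$, such that $\Phi_m(x)=w_m$ and
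\begin{equation}\label{Had-1}
\lim_{m\to\infty}\Big\|\Phi_m(h^i)-\sum_{s\in\Omega_m}\lambda(\hat s)^i e_{s,s}\Big\|=0,\qquad i=1,2.
\end{equation}
By Arveson's extension theorem, a unital monomorphism carries Hadamard pairs to Hadamard pairs.
\end{df}

\begin{NN}\label{ultra}
Fix a Hadamard pair $(h,x)$ in $A$. Let $(M,\tr)$ be the tracial ultraproduct of the algebras $M_{2^m}$ along a free ultrafilter. The sequence $(\Phi_m)$ defines a u.c.p.\ map from $A$ to $M$. Let $\Phi: A^{**}\to M$ be its normal extension. Put $w=\Phi(x)=(w_m)_m$, and define
$$
\omega(z)=\tr(\Phi(z))\quad\text{and}\quad \chi(z)=\tr(w\Phi(z))\qquad\text{for } z\in A^{**}.
$$
Then $\omega$ is a normal state, $\|\chi\|\le 1$ and $\chi(x)=1$.

By (\ref{Had-1}), $\Phi(h^2)=\Phi(h)^2$. So the von Neumann algebra generated by $1$ and $h$ lies in the multiplicative domain of $\Phi$. Since $\tr$ is a trace, this gives
\begin{equation}\label{central}
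\omega(e^{ith}ze^{-ith})=\omega(z)\quad\text{for all } z\in A^{**}\text{ and } t\in\R.
\end{equation}

For $s,t\in\Omega_l$, let $\bar e_{s,t}=(e_{s,t}\otimes 1)_{m\ge l}\in M$. Let $a_s\in A^{**}$ be the spectral projection of $h$ for the compact set $\lambda([s])$. For fixed $l$ these sets are disjoint, so the $a_s$ are mutually orthogonal. The spectrum of $\Phi(h)$ lies in $\lambda(\Omega)$, in which $\lambda([s])$ is clopen. Hence (\ref{Had-1}) gives $\Phi(a_s)=\bar e_{s,s}$, and
\begin{equation}\label{module}
\Phi(a_sza_t)=\bar e_{s,s}\Phi(z)\bar e_{t,t}\quad\text{for all } z\in A^{**}.
\end{equation}
In particular, $\omega(a_s)=2^{-l}$ for all $s\in\Omega_l$. Thus the distribution of $h$ with respect to $\omega$ has no atoms.
\end{NN}

\begin{lem}\label{basic}
Let $l\ge1$, and write $w_l=2^{-l/2}\sum_{s,t\in\Omega_l}\ep_{s,t}e_{s,t}$ with $\ep_{s,t}=\ep_{t,s}=\pm1$. Then, for all $z\in A^{**}$,
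$$
|\chi(z)|\le 2^{-l/2}\,\big\|(\ep_{s,t}\,a_sza_t)_{s,t\in\Omega_l}\big\|,
$$
where the norm is that of $M_{2^l}(A^{**})$.
\end{lem}

\begin{proof}
Let $Z=(\ep_{s,t}a_sza_t)_{s,t}$. Fix $o\in\Omega_l$ and put
$$
R=\sum_{s,t}\ep_{s,t}\,\bar e_{o,s}\Phi(z)\bar e_{t,o}\in \bar e_{o,o}M\bar e_{o,o}.
$$
By (\ref{module}), $R=V^*(\mathrm{id}\otimes\Phi)(Z)V$, where $V$ is the column $(\bar e_{t,o})_t$. Since $V^*V=2^l\bar e_{o,o}$, we have $\|R\|\le 2^l\|Z\|$.

The unitary $w'=(1\otimes w_{m-l})_{m>l}\in M$ commutes with every $\bar e_{s,t}$, and
$$
w=2^{-l/2}\sum_{s,t}\ep_{s,t}\,w'\,\bar e_{t,o}\bar e_{o,s}.
$$
By the trace property, $\chi(z)=2^{-l/2}\tr(w'R)$. Since $\tr(\bar e_{o,o})=2^{-l}$, it follows that
$$
|\chi(z)|\le 2^{-l/2}2^{-l}\|R\|\le 2^{-l/2}\|Z\|. \qedhere
$$
\end{proof}

\section{Type I subalgebras}

We first show that, for normalizers of an algebra of bounded degree, the norm in Lemma \ref{basic} is bounded independently of $l$.

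\begin{lem}\label{sparse}
Let $P$ be a von Neumann algebra of degree at most $n$ with unit $p$, contained in a von Neumann algebra $Q$. Let $(q_s)_{s\in I}$ be finitely many mutually orthogonal projections in $P$. Let $z\in pQp$ satisfy $z^*Pz\subset P$. Then, for any choice of signs $\ep_{s,t}$,
$$
\big\|(\ep_{s,t}\,q_szq_t)_{s,t\in I}\big\|\le n^2\|z\|.
$$
\end{lem}

\begin{proof}
By adding one more projection, we may assume that $\sum_sq_s=p$.

We claim that $p=f_1+\cdots+f_n$, where each $f_i$ is an abelian projection of $P$ (possibly zero) which commutes with every $q_s$. Order $I$, and let $r_s$ be the central support of $q_s$ in $P$. Choose an abelian projection $g_s\le q_s$ with central support $r_s\prod_{t<s}(p-r_t)$. These central supports are mutually orthogonal and have sum $p$. So $f_1=\sum_sg_s$ is abelian, has central support $p$ and commutes with every $q_s$. The algebra $(p-f_1)P(p-f_1)$ has degree at most $n-1$, and the claim follows by induction.

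Fix $i$ and $j$, and put $v=f_izf_j$ and $Z=(\ep_{s,t}q_svq_t)_{s,t}$. The element
$$
v^*q_sv=f_jz^*(f_iq_s)zf_j
$$
lies in the abelian algebra $f_jPf_j$, which also contains each $q_tf_j$. Hence it commutes with each $q_t$. The $(t,t')$ entry of $Z^*Z$ is
$$
\sum_s\ep_{s,t}\ep_{s,t'}\,q_tv^*q_svq_{t'}.
$$
This is $0$ if $t\ne t'$, and it is $q_tv^*vq_t$ if $t=t'$. So $\|Z\|\le\|v\|\le\|z\|$. Now sum over $i$ and $j$.
\end{proof}

The next lemma reduces the type I case to that of bounded degree.

\begin{lem}\label{cut}
Let $N$ be a type I von Neumann algebra and let $\omega$ be a normal state of $N$. There are projections $p_n\in N$ such that
\begin{enumerate}
\item[{\rm (1)}] $\lim_{n\to\infty}\omega(p_n)=1$;
\item[{\rm (2)}] $p_nNp_n$ has degree at most $n$;
\item[{\rm (3)}] $p_n$ commutes with every unitary $u\in N$ such that $\omega(u\,\cdot\,u^*)=\omega$.
\end{enumerate}
\end{lem}

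\begin{proof}
The support of $\omega$ commutes with the unitaries in (3). After cutting down by it, we may assume that $\omega$ is faithful.

Write $N=\prod_iZ_i\,\overline\otimes\,B(H_i)$ with each $Z_i$ abelian. Let $T=\prod_i\mathrm{id}\otimes\mathrm{Tr}$ be the canonical extended center valued trace. Then $\tau=\omega\circ T$ is a faithful normal semifinite trace. So $\omega=\tau(d\,\cdot\,)$ for a unique positive operator $d$ affiliated with $N$, and $d$ has zero kernel. By uniqueness, $d$ commutes with the unitaries in (3).

Let $p_n$ be the spectral projection of $d$ for $[1/n,\infty)$. Then (1) and (3) hold. Put $d_1=\min(d,1)$. For every positive central element $z$,
$$
\omega(T(d_1)z)=\tau(d_1z)\le\omega(z).
$$
Since $\omega$ is faithful, $T(d_1)\le1$. As $p_n\le nd_1$, we obtain $T(p_n)\le n$, which is (2).
\end{proof}

\begin{thm}\label{obst}
Let $(h,x)$ be a Hadamard pair in a unital \CA\ $A$, and let $C\subset A$ be a type I \SCA\ which contains $h$. Then
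$$
\dist(x,\,\spn N_A(C))=1.
$$
\end{thm}

\begin{proof}
We use the notation of \ref{ultra}. Since $\|x\|\le 1$, $\|\chi\|\le1$ and $\chi(x)=1$, it suffices to show that $\chi(y)=0$ for each $y\in N_A(C)$.

Identify $C^{**}$ with the weak* closure of $C$ in $A^{**}$. Then $y^*C^{**}y\subset C^{**}$. The unit of $C^{**}$ dominates the support projection of $h$, and the distribution of $h$ has no atom at $0$. So $\omega$ restricts to a normal state of $C^{**}$. Let $p_n\in C^{**}$ be given by Lemma \ref{cut}. By (\ref{central}), $p_n$ commutes with $h$, and hence with every $a_s$.

Fix $n$, and put $P=p_nC^{**}p_n$ and $z=p_nyp_n$. Then $z^*Pz\subset P$. For each $l$, the projections $q_s=a_sp_n$, $s\in\Omega_l$, are mutually orthogonal and lie in $P$, and $a_sza_t=q_szq_t$. By Lemmas \ref{basic} and \ref{sparse},
$$
|\chi(p_nyp_n)|\le 2^{-l/2}n^2\|y\|.
$$
Since $l$ is arbitrary, $\chi(p_nyp_n)=0$.

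By the Cauchy--Schwarz inequality in $M$ and the Schwarz inequality for $\Phi$,
$$
|\chi(b)|^2\le\min\{\omega(b^*b),\,\omega(bb^*)\}\quad\text{for all } b\in A^{**}.
$$
Apply this to the two terms of $y-p_nyp_n=y(1-p_n)+(1-p_n)yp_n$. We obtain
$$
|\chi(y)|=|\chi(y-p_nyp_n)|\le 2\|y\|\,\omega(1-p_n)^{1/2}.
$$
The right side tends to zero as $n\to\infty$.
\end{proof}

\section{An existence theorem}

Throughout this section, $B$ is a unital separable simple amenable \CA. We adjoin to $B$ one element which forms a Hadamard pair with every self-adjoint element of $B$ that has uncountable spectrum.

\begin{thm}\label{exist}
There are a unital separable amenable \CA\ $E$, a unital monomorphism $\theta: B\to E$ and a self-adjoint contraction $x_0\in E$ with $\pm1\in\mathrm{sp}(x_0)$ such that
\begin{enumerate}
\item[{\rm (1)}] $(\theta(h),x_0)$ is a Hadamard pair for every self-adjoint $h\in B$ with uncountable spectrum;
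\item[{\rm (2)}] there is a continuous affine map $\tau\mapsto\tilde\tau$ from $T(B)$ to the faithful tracial states of $E$ with $\tilde\tau\circ\theta=\tau$.
\end{enumerate}
\end{thm}

\begin{NN}\label{constr}
We first describe the construction. Fix a pure state $\rho$ of $B$, a dense sequence $b_1,b_2,\dots$ in $B$, and a metric $\mathrm d$ for the weak* topology of $S(B)$. For $b\in B$ and $l\ge1$, put
$$
\eta_l(b)=\sup\{|\psi(b)-\psi'(b)|:\psi,\psi'\in S(B),\ \mathrm d(\psi,\psi')<2^{-l}\}.
$$
Since $S(B)$ is compact, $\eta_l(b)\to0$ as $l\to\infty$.

Call a tuple $(u_s)_{s\in\Omega_m}$ in $U(B)$ \emph{admissible} if
\begin{equation}\label{adm}
\mathrm d(\rho_{u_s},\rho_{u_t})<2^{-l}
\end{equation}
whenever $1\le l\le m$ and $s$ and $t$ have the same first $l$ digits. For each $m\ge1$, choose a countable norm dense subset of the set of admissible tuples. List all the chosen tuples in one sequence
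$$
(u_{k,s})_{s\in\Omega_{m(k)}},\qquad k=1,2,\dots.
$$
Put $F_k=M_{2^{m(k)}}$. Define a unital homomorphism $\theta_k: B\to F_k\otimes B$ and a u.c.p.\ map $\dt_k: B\to F_k$ by
$$
\theta_k(b)=\sum_se_{s,s}\otimes u_{k,s}^*bu_{k,s}\quad\text{and}\quad
\dt_k(b)=\sum_s\rho_{u_{k,s}}(b)e_{s,s}.
$$
By (2) of \ref{pure}, there is a positive contraction $c_k\in B$ with $\rho(c_k^2)=1$ such that
\begin{equation}\label{excise}
\|(1\otimes c_k)\theta_k(b_i)(1\otimes c_k)-\dt_k(b_i)\otimes c_k^2\|<1/k,\qquad i=1,\dots,k.
\end{equation}

Let $\Pi=\prod_k(F_k\otimes B)$ and $\Pi_0=\bigoplus_k(F_k\otimes B)$. We regard $\prod_kF_k$ as a unital \SCA\ of $\Pi$. Put
$$
\theta(b)=(\theta_k(b))_k,\quad \dt(b)=(\dt_k(b))_k,\quad c=(1\otimes c_k)_k,\quad v=(w_{m(k)})_k,
$$
and let $x_0=vc^2$. The element $c$ commutes with $\prod_kF_k$, so $x_0$ is a self-adjoint contraction. By (\ref{excise}),
\begin{equation}\label{excise2}
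c\,\theta(b)\,c-c^2\dt(b)\in\Pi_0\quad\text{for all } b\in B.
\end{equation}
\end{NN}

Condition (\ref{adm}) is imposed for the sake of the next lemma.

\begin{lem}\label{LG}
There is a unital separable amenable \SCA\ $G\subset\prod_kF_k$ which contains $v$ and $\dt(B)$.
\end{lem}

\begin{proof}
For $l\ge 1$, let $G_l$ consist of those $(g_k)_k\in\prod_kF_k$ such that
$$
g_k\in M_{2^l}\otimes C^*(w_{m(k)-l})\quad\text{whenever } m(k)>l.
$$
Then $G_l$ is a product of matrix algebras of size at most $2^l$, so it is subhomogeneous. Since $w_{r+1}=w_1\otimes w_r$, we have $v\in G_l\subset G_{l+1}$.

Let $b\in B$. For each $k$ with $m(k)>l$, replace the entry of $\dt_k(b)$ at $s$ by its entry at the word which has the same first $l$ digits as $s$ and continues with zeros. The resulting matrix lies in $M_{2^l}\otimes1$. By (\ref{adm}), it follows that $\dist(\dt(b),G_l)\le\eta_l(b)$.

Hence there is an increasing sequence of unital separable \SCA s $G_l'\subset G_l$ such that the closure $G$ of their union contains $v$ and every $\dt(b_i)$. Each $G_l'$ is subhomogeneous, so $G$ is amenable.
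\end{proof}

Let $W=C^*(G,c)\subset\Pi$. The element $c$ is central in $W$, so $L=\overline{cW}$ is an ideal of $W$. It contains $x_0$. Define
$$
E=C^*(\theta(B),\,L,\,\Pi_0)\subset\Pi.
$$

\begin{lem}\label{LE}
The \CA\ $E$ is unital, separable and amenable.
\end{lem}

\begin{proof}
Only amenability needs a proof. The algebra $W$ is a quotient of $C([0,1])\otimes G$. So $W$ and $L$ are amenable.

Let $\pi: E\to E/\Pi_0$ be the quotient map. For $g,g'\in W$ and $b\in B$, (\ref{excise2}) gives
$$
\pi(gc\,\theta(b)\,cg')=\pi(gc^2\dt(b)g')\in\pi(L).
$$
Thus $\pi(L)\pi(\theta(B))\pi(L)\subset\pi(L)$. Since $\pi(E)$ is generated by $\pi(\theta(B))$ and $\pi(L)$, it follows that
$$
\pi(L)\pi(E)\pi(L)\subset\pi(L).
$$
In other words, $\pi(L)$ is a hereditary \SCA\ of $\pi(E)$. The ideal $J$ which it generates is Morita equivalent to $\pi(L)$, and is therefore amenable. The algebra $\pi(E)/J$ is a quotient of $B$, and $\Pi_0$ is amenable. Since amenability passes to extensions, $E$ is amenable.
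\end{proof}

\begin{lem}\label{LH}
If $h\in B$ is self-adjoint with uncountable spectrum, then $(\theta(h),x_0)$ is a Hadamard pair in $E$.
\end{lem}

\begin{proof}
For each point of $\mathrm{sp}(h)$, extend the corresponding character of $C^*(1,h)$ to a pure state of $B$. This gives an uncountable set $Y$ of pure states on which $\psi\mapsto\psi(h)$ is injective, and
\begin{equation}\label{definite}
\psi(h^2)=\psi(h)^2\quad\text{for all }\psi\in\overline Y.
\end{equation}
Let $Y_0$ be the set of points of $Y$ all of whose neighborhoods meet $Y$ in an uncountable set. Since $S(B)$ is second countable, $Y\setminus Y_0$ is countable. So $Y_0\ne\emptyset$, and every open set which meets $Y_0$ contains two points of $Y_0$.

Starting from $U_\emptyset=S(B)$, we can therefore choose inductively open sets $U_s\subset S(B)$, for $s\in\Omega_l$ and $l\ge1$, such that
\begin{enumerate}
\item[(a)] $U_s$ meets $Y_0$ and has diameter less than $2^{-l}$;
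\item[(b)] $\overline{U_{s0}}\cup\overline{U_{s1}}\subset U_s$;
\item[(c)] the images of $\overline{U_{s0}}$ and $\overline{U_{s1}}$ under $\psi\mapsto\psi(h)$ are disjoint.
\end{enumerate}
Here (b) and (c) include the case $s=\emptyset$. For $\sigma\in\Omega$, let $\psi_\sigma$ be the unique state which lies in $U_s$ for every initial segment $s$ of $\sigma$. Then $\psi_\sigma\in\overline Y$, and $\lambda(\sigma)=\psi_\sigma(h)$ defines a continuous injective map $\lambda:\Omega\to\R$.

Fix $m$. Consider the tuples $(u_s)_{s\in\Omega_m}$ with $\rho_{u_s}\in U_s$ for all $s$. They form an open set, which is not empty by (1) of \ref{pure}. By (a) and (b), they are admissible. So there is $k$ such that $m(k)=m$ and $\rho_{u_{k,s}}\in U_s$ for all $s\in\Omega_m$. Define a u.c.p.\ map $\Phi_m: E\to M_{2^m}$ by
$$
\Phi_m(y)=(\mathrm{id}\otimes\rho)(y_k),
$$
where $y_k$ is the $k$-th coordinate of $y$. Then $\Phi_m(x_0)=\rho(c_k^2)w_m=w_m$ and $\Phi_m\circ\theta=\dt_k$. Both $\rho_{u_{k,s}}$ and $\psi_{\hat s}$ lie in $U_s$. By (a) and (\ref{definite}),
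$$
\Big\|\Phi_m(\theta(h)^i)-\sum_{s\in\Omega_m}\lambda(\hat s)^ie_{s,s}\Big\|\le\eta_m(h^i),\qquad i=1,2.
$$
This proves (\ref{Had-1}).
\end{proof}

\noindent{\bf The proof of Theorem \ref{exist}}

\begin{proof}
The unital homomorphism $\theta$ is injective because $B$ is simple. Each coordinate $w_{m(k)}\otimes c_k^2$ of $x_0$ has $\pm1$ in its spectrum, and hence so does $x_0$. By Lemmas \ref{LE} and \ref{LH}, it remains to prove (2). For $\tau\in T(B)$, put
$$
\tilde\tau(y)=\sum_{k=1}^\infty2^{-k}(\tr\otimes\tau)(y_k)\quad\text{for } y\in E.
$$
This is a tracial state, which depends continuously and affinely on $\tau$, and $\tilde\tau\circ\theta=\tau$. Since $B$ is simple, $\tau$ is faithful. So $\tilde\tau$ is faithful.
\end{proof}

\section{The proofs of the main theorems}

\noindent{\bf The proof of Theorem \ref{MT3}}

\begin{proof}
Let $E$, $\theta$ and $x_0$ be as in Theorem \ref{exist}. To control the $K$-theory, we pass to the mapping cylinder
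$$
E_1=\{f\in C([0,1],E): f(0)\in\theta(B)\}.
$$
It is an extension of $B$ by $C_0((0,1],E)$, so it is separable and amenable. Let $\imath: B\to E_1$ send $b$ to the constant function $\theta(b)$. Define $r: E_1\to B$ by $r(f)=\theta^{-1}(f(0))$. These unital homomorphisms are homotopy inverses of each other. In particular, $E_1$ satisfies the UCT.

For $\tau\in T(B)$, define
$$
\gamma(\tau)(f)=\int_0^1\tilde\tau(f(t))\,dt\quad\text{for } f\in E_1.
$$
Then $\gamma$ is a continuous affine map into the faithful tracial states of $E_1$, and $\gamma(\tau)\circ\imath=\tau$. If $g\in K_0(E_1)$, then $g=\imath_{*0}r_{*0}(g)$, and so $\gamma(\tau)(g)=\tau(r_{*0}(g))$. By (2) of Theorem \ref{class}, there is a unital monomorphism $j: E_1\to B$ with $j_{*i}=r_{*i}$, $i=0,1$, and $\tau\circ j=\gamma(\tau)$ for all $\tau\in T(B)$.

Put $\phi=j\circ\imath$. It induces the identity on $\Ell(B)$. Define $x_1\in E_1$ by $x_1(t)=tx_0$, and put $x=j(x_1)$. Then $x$ is self-adjoint with spectrum $[-1,1]$.

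Let $h\in B$ be self-adjoint with uncountable spectrum. Composing the maps $\Phi_m$ for $(\theta(h),x_0)$ with evaluation at $t=1$, we see that $(\imath(h),x_1)$ is a Hadamard pair in $E_1$. By the last sentence of \ref{DHad}, $(\phi(h),x)$ is a Hadamard pair in $B$, and hence in $A$. The theorem now follows from Theorem \ref{obst}.
\end{proof}

\noindent{\bf The proof of Theorem \ref{MT2}}

\begin{proof}
We construct \CA s $A_\af\cong B$ for $\af<\omega_1$, with unital inclusions $A_\bt\subset A_\af$ for $\bt<\af$ which induce isomorphisms of Elliott invariants.

Let $A_0=B$. Suppose that $A_\af$ is given. Choose $A_{\af+1}\supset A_\af$ so that this inclusion is isomorphic to the inclusion $\phi(B)\subset B$ of Theorem \ref{MT3}. Let $x_\af\in A_{\af+1}$ correspond to $x$.

If $\af<\omega_1$ is a limit ordinal, let $A_\af$ be the inductive limit of the $A_\bt$, $\bt<\af$. It is also the limit along a cofinal sequence. So it is unital, separable, simple and amenable, it is $\mathcal Z$-stable (\cite{TW}), and it satisfies the UCT (\cite{RS}). By the continuity of $K$-theory and of tracial state spaces, each inclusion $A_\bt\subset A_\af$ induces an isomorphism of Elliott invariants. Thus $A_\af\cong B$ by (1) of Theorem \ref{class}.

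Let $A=\bigcup_{\af<\omega_1}A_\af$. Every sequence in $A$ lies in some $A_\af$. So $A$ is complete and (1) holds. The algebra $A$ is unital, simple and amenable, and $\Ell(A)\cong\Ell(B)$. Theorem \ref{MT3} gives the following.
\begin{quote}
($*$) If a type I \SCA\ $C\subset A$ contains a self-adjoint element of $A_\af$ with uncountable spectrum, then $\dist(x_\af,\spn N_A(C))=1$.
\end{quote}
Taking $C=C^*(x_\af)$, we see that $x_\af\notin A_\af$. Hence $A$ is not separable, and its density character is $\aleph_1$.

To prove (2), suppose that $(C_i)_{i\in I}$ is an upward directed family of type I \SCA s with dense union in $A$. Assume that some $C_i$ contains a self-adjoint element $h$ with uncountable spectrum. Choose $\af$ with $h\in A_\af$, and then choose $C_{i'}\supset C_i$ with $\dist(x_\af,C_{i'})<1$. This contradicts ($*$). So every $C_i$ is scattered, and $A$ is locally finite dimensional by \ref{scat}.

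Since each $A_\af$ is separable, we can now choose countable ordinals $\af_1<\af_2<\cdots$ such that the finite subsets of $A_{\af_n}$ are approximated arbitrarily well by finite dimensional \SCA s of $A_{\af_{n+1}}$. Let $\af=\sup_n\af_n$. Then $A_\af$ is separable and locally finite dimensional, and so it is AF (\cite{Br}). Thus $B$ is AF.

To prove (3), let $C\ne0$ be a regular type I \SCA\ of $A$. By ($*$), $C$ is scattered. So $C$ has a minimal projection $q$. Let $J$ be the closed span of the minimal projections of $C$, and let $\overline{JA}$ be the closed right ideal of $A$ which it generates.

Let $y$ be a normalizer of $C$, and put $b=yqy^*\in C$. Then
$$
bCb=yq(y^*Cy)qy^*\subset\C b.
$$
So $b$ is a scalar multiple of a minimal projection $q'$ of $C$, and $yq=q'yq\in\overline{JA}$. Since $C$ is regular, $Aq\subset\overline{JA}$, and hence $AqA\subset\overline{JA}$. Since $A$ is simple, $1\in\overline{JA}$. So an approximate identity of $J$ converges to $1$ in norm, and $1\in J$. By \ref{scat}, $C=J$ is a unital $c_0$-direct sum of algebras of compact operators. It is therefore finite dimensional.

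It remains to prove the last statement of the theorem. If $B$ is not AF, then $A$ is locally $B$ by (1), and it is not an inductive limit of type I \CA s by (2). If $B$ is AF, then a \CA\ which is locally $B$ is locally finite dimensional. A locally finite dimensional \CA\ of density character at most $\aleph_1$ is an inductive limit of finite dimensional \CA s, by Theorem 1.5 of \cite{FK}.
\end{proof}

\noindent{\bf The proof of Theorem \ref{MT1}}

\begin{proof}
Let $B$ be an irrational rotation algebra. By \cite{EE}, $B$ is a simple inductive limit of circle algebras with real rank zero. So $B$ is classifiable and has tracial rank zero. It has a unique tracial state, and it is not AF because $K_1(B)\ne0$.

Let $A$ be given by Theorem \ref{MT2}. By (1) of that theorem, $A$ is locally AH with $d=1$. It also has tracial rank zero, since each instance of the definition involves only finitely many elements of $A$. It has a unique tracial state because $\Ell(A)\cong\Ell(B)$. By (2), it is not an inductive limit of type I \CA s.
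\end{proof}

\begin{cor}\label{final}
Let $B$ be any unital classifiable \CA, and let $A$ be as in Theorem \ref{MT2}. Then
\begin{enumerate}
\item[{\rm (1)}] $A$ has no Cartan subalgebra;
\item[{\rm (2)}] $A$ is not a quotient of a crossed product $C\rtimes\Gamma$, with $\Gamma$ discrete and $C$ unital and of type I, in which $C$ has infinite dimensional image;
\item[{\rm (3)}] $A$ has no unital classifiable tensor factor. In particular, $A\not\cong A\otimes\mathcal Z$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we would otherwise have an infinite dimensional regular type I \SCA\ of $A$, contrary to (3) of Theorem \ref{MT2}. For (1), a maximal abelian subalgebra of an infinite dimensional \CA\ is infinite dimensional. For (2), take the image of $C$. For (3), suppose that $A=A'\otimes B'$ with $B'$ classifiable. By \cite{Li} and \cite{ES}, $B'$ has a Cartan subalgebra $D$. The algebra $1\otimes D$ is normalized by $u\otimes y$ whenever $u\in U(A')$ and $y$ normalizes $D$. So it is regular in $A$.
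\end{proof}

\end{document}
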